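# One experiment and one thermometer determine a reaction–diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_t-\nabla\cdot(a(x)\nabla u)=f(u)$ in a bounded domain of any dimension, heated through an arbitrarily small boundary patch. We prove that, for one generic heat flux, the temperature record at a single point determines both the conductivity $a$ and the nonlinear term $f$. No smallness, monotonicity or range condition is needed. For analytic $f$ the initial state may be unknown. We also show that some restriction on the experiment is necessary, and that the Bukhgeim–Klibanov uniqueness theorem for parabolic equations is false when the interior data are given at the initial time.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be bounded, connected and smooth. Fix $T>0$, an open set $\Gamma\subset\partial\Omega$ and a point $x_0\in\Gamma$. If $d=1$, take $\Gamma=\{x_0\}$. Consider
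$$u_t-\nabla\cdot(a\nabla u)=f(u)\ \text{ in }\Omega,\qquad a\partial_\nu u=b\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0. \tag{1}$$
The flux $b$ belongs to the Banach space $\mathcal B$ of continuous functions on $\partial\Omega\times[0,T]$ that vanish outside $\Gamma\times(0,T]$. We ask whether the *record* $h(t)=u(x_0,t)$ of one experiment determines $a$ and $f$.

### Previous results

Kaltenbacher and Rundell [11] studied the simultaneous recovery of $a$ and $f$. For $d=1$, and data that include a full final-time profile, they proved local uniqueness and convergence of an iteration. They assume $u_0=0$, $f(0)=0$, small $u_t$, monotone data, and a *range condition*: all values of $u$ must lie in the measured range.

For time traces alone they obtained only linearized injectivity with $f=0$. They note that the spectral method fails for nonlinear $f$, and they set aside $d>1$ by a dimension count. They also ask whether $u_0=0$ is a fundamental requirement.

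The closest other results are as follows.

* A time trace determines a coefficient of a linear equation when $d=1$ [19]. It determines $f$ when $a$ is known, under monotonicity and range conditions [20].
* For linear equations with $d\ge2$, one designed input suffices if one observes an open part of the boundary [13] or the whole final state [18]. One random flux suffices for finite-dimensional classes of conductivities [1].
* Semilinear terms have been recovered from infinitely many experiments, with known diffusion [10, 14, 6].
* Nonlinearity permits observation at a single point for elliptic [21] and wave [24] equations, again with infinitely many experiments.

To my knowledge, global uniqueness of $(a,f)$ from finitely many time traces was not known in any dimension.

### New results

A *model* is a real-valued triple $(a,f,u_0)$ with $0<a\in C^\infty(\overline\Omega)$, $f\in C^\infty(\mathbb R)$ and $u_0\in C(\overline\Omega)$. Two models *have the same record* $h$ for $b$ if both solutions exist on $[0,T]$ and $u_1(x_0,t)=u_2(x_0,t)=h(t)$ there.

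We construct a residual, hence dense, set $\mathcal G\subset\mathcal B$ that depends only on $\Omega,\Gamma,x_0,T$. **In Theorems 1–3, $b$ is any one element of $\mathcal G$, and $(a_j,f_j,u_{0,j})$, $j=1,2$, are any two models with the same record $h$ for $b$.**

**Theorem 1 (smooth reaction, start from rest).** Suppose both models satisfy

> **(R)** $u_0=0$ and $f(0)=0$.

Assume one of the following:

(a) $f_1^{(k)}(0)\ne0$ for some $k\ge2$;

(b) $u_1=u_2$ on $\Gamma\times[0,T]$, which is automatic if $d=1$.

Then $a_1=a_2$ in $\Omega$, and $f_1=f_2$ on $h([0,T])$.

**Theorem 2 (analytic reaction, unknown initial state).** Suppose both models satisfy

> **(A)** $f$ is real analytic, and the solution with $b=0$ exists for all time and converges uniformly to a constant as $t\to\infty$.

If $f_1$ is not affine, then $a_1=a_2$ in $\Omega$ and $f_1=f_2$ on $\mathbb R$.

By the strong maximum principle and comparison with $\dot y=f(y)$, condition (A) holds for the Fisher term $u(1-u)$ and the Zeldovich term $u^2(1-u)$ with every $u_0\ge0$.

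**Theorem 3 (no range condition).** If $a_1=a_2$, then $f_1'=f_2'$ on $h([0,T])$. The initial states are arbitrary and need not agree.

The proofs of Theorem 2 and of the conclusion $a_1=a_2$ in Theorem 1 give more. The flux can be chosen $C^\infty$, and any initial piece of the record suffices. For $d\ge2$, the thermometer can be placed at any point of $\overline\Omega$.

Our last result shows that ordinary nondegeneracy conditions on an experiment do not guarantee uniqueness. Consider
$$w_t-\Delta w=R(x,t)A(x),\qquad R>0\text{ smooth and known.}$$
The Bukhgeim–Klibanov theorem says that lateral Cauchy data and $w(\cdot,t_0)$ determine $A$ if $0<t_0<T$ [4, 8]. The case $t_0=0$, which needs no interior measurement, has remained open in general. Uniqueness is known for $R=R(t)$, and for certain coefficient problems with time-independent coefficients and no forcing [15, 9]. The general statement is false.

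**Theorem 4.** Let $D\Subset\Omega$ be a ball. There is $A\in C_c^\infty(D)$, $A\not\equiv0$, with the following properties.

(i) There are $R,w\in C^\infty(\overline\Omega\times[0,T])$ such that $R-1$ and $w$ vanish outside $D$ and at $t=0$, and $w_t-\Delta w=RA$.

(ii) For every $U\in C^\infty(\overline\Omega\times[0,T])$ there are smooth $u,\tilde u$, both equal to $U$ outside $D$ and at $t=0$, such that
$$u_t-\Delta u=\tilde u_t-\nabla\cdot((1+A)\nabla\tilde u).$$

For any finite family of functions $U$, one can make $A$, $R-1$, $u-U$ and $\tilde u-U$ arbitrarily small in $C^\infty$.

The model of [11] allows a known forcing term $r(x,t)$. By (ii), given finitely many smooth experiments for the heat equation, an arbitrarily small change of their forcing terms makes the conductivities $1$ and $1+A$ indistinguishable from outside $D$.

**Scope.** Theorems 1–3 concern uniqueness. The fluxes are generic in Baire's sense and have structure at arbitrarily fine time scales; no stability estimate is claimed. Linear $f$ with one thermometer in $d\ge2$ is not covered, nor are Robin conditions.

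**Method.** The onset of a generic flux contains all higher-order linearizations, in the sense of [16], of the input–output map (§3). This is an analogue of Sussmann's universal inputs for finite-dimensional analytic systems [22]. In an insulated body a thermometer eventually reads the total heat, and the nonlinearity makes the total heat depend on inner products of linearized solutions. This turns data at one point into data on all of $\Gamma$ (§4). The boundary control method then gives $a$ (§5), and small steep ramps in the flux give $f'$ (§6).

## 2. Preliminaries

Let $L=\nabla\cdot a\nabla$ with Neumann conditions, and let $S(t)=e^{tL}$. Write $E_\lambda$ for the projection onto $\ker(L+\lambda)$ and also for its kernel. The heat kernel is
$$K(x,y,t)=\sum_{\lambda\ge0}e^{-\lambda t}E_\lambda(x,y).$$

We use the following standard facts [5, 7]. The kernel is smooth, symmetric, positive for $t>0$, and holomorphic in $\operatorname{Re}t>0$. It satisfies $\int_\Omega K\,dy=1$, and $K\to1/|\Omega|$ as $t\to\infty$. For bounded $t$,
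$$|K(x,y,t)|\le C|t|^{-d/2}e^{-|x-y|^2/(C|t|)}\quad\text{if }|\arg t|\le\pi/4, \tag{2}$$
$$K(x,y,t)\ge C^{-1}t^{-d/2}\quad\text{if }|x-y|^2\le t. \tag{3}$$
For real $t$, the constants depend on $a$ only through its upper and lower bounds. From (2),
$$\int_{\partial\Omega}|K|\,d\sigma_y\le C|t|^{-1/2},\qquad \int_\Omega|K|\,|x-y|^i\,dy\le C|t|^{i/2}\quad(i=0,1). \tag{4}$$

A solution of (1) means a continuous solution of
$$u=S(\cdot)u_0+Bb+S*f(u), \tag{5}$$
where
$$Bb(x,t)=\int_0^t\!\!\int_{\partial\Omega}K(x,y,t-s)b(y,s)\,d\sigma_y\,ds,\qquad (S*g)(t)=\int_0^tS(t-s)g(s)\,ds.$$
By Gronwall's inequality, solutions are unique and depend only on past values of $b$.

## 3. One flux contains all linearizations

Fix a countable, uniformly dense subset of $C_c^\infty(\Gamma)$. Let $\mathcal P$ be the countable set of functions
$$p(x,t)=e^{-1/t}\sum_{i=0}^nt^i\psi_i(x)$$
with all $\psi_i$ in that subset.

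Call a function *admissible* if it is continuous on $\partial\Omega\times[0,\infty)$ and vanishes outside $\Gamma\times(0,\infty)$. Every admissible function is a uniform limit, on bounded time intervals, of elements of $\mathcal P$. To see this, cut it off near $t=0$, multiply by $e^{1/t}$, and apply Weierstrass' theorem.

**Definition.** A flux $b\in\mathcal B$ is *rich* if for every $p\in\mathcal P$ and $N\in\mathbb N$ there are $0<\tau<\min(T,1/N)$ and $0<\varepsilon<\exp(-\tau^{-5})$ with
$$\sup_{\partial\Omega\times[0,\tau]}|b-\varepsilon p|<\varepsilon^N. \tag{6}$$

**Lemma 5.** The rich fluxes form a residual set $\mathcal G_1\subset\mathcal B$. They are also residual, in the $C^\infty$ topology, among smooth fluxes that are flat at $t=0$.

*Proof.* For fixed $p$ and $N$ the condition is open. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\tau$ and $\varepsilon=\frac12\exp(-\tau^{-5})$, the flux
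$$(1-\chi(t/\tau))\,b+\chi(t/\tau)\,\varepsilon p$$
satisfies the condition. In either space it tends to $b$ as $\tau\to0$. ∎

Now let a model satisfy (R) or (A). Let $\bar u$ be its solution with zero flux, and put $\theta=\lim_{t\to\infty}\bar u$. Under (R), $\bar u=\theta=0$. In both cases $f(\theta)=0$, because $\frac d{dt}\int_\Omega\bar u=\int_\Omega f(\bar u)$.

By the implicit function theorem applied to (5), on each bounded time interval the solution depends smoothly on the flux near zero, in the uniform norms. So the solution with flux $\varepsilon p$ has a Taylor expansion $\sum_k\varepsilon^kU_k[p]$. Here $U_0=\bar u$ and
$$\begin{aligned}U_1&=Bp+S*(f'(\bar u)U_1),\\ U_k&=S*\Big(f'(\bar u)U_k+\sum_{l=2}^k\frac{f^{(l)}(\bar u)}{l!}\sum_{\substack{k_1+\dots+k_l=k\\k_i\ge1}}U_{k_1}\cdots U_{k_l}\Big),\quad k\ge2.\end{aligned} \tag{7}$$
On bounded time intervals, $U_k$ depends continuously on $p$ and $\bar u$ in the uniform norms.

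Put $\Sigma_r=\{t\in\mathbb C:0<|t|<r,\ |\arg t|<\pi/4\}$.

**Lemma 6.** For $p\in\mathcal P$, each $U_k[p]$ is real analytic on $(0,\infty)$ with values in $C(\overline\Omega)$. It extends to a bounded holomorphic function on some $\Sigma_r$.

*Proof.* For $r\le1$, let $\mathcal H_r$ be the Banach algebra of bounded holomorphic maps $\Sigma_r\to C(\overline\Omega;\mathbb C)$. Take time integrals along rays. By (4):

* $S*$ has norm at most $Cr$ on $\mathcal H_r$;
* $B[p(\cdot,t_*+\cdot)]\in\mathcal H_r$ for every $t_*\ge0$;
* for $g\in C(\overline\Omega)$, we have $S(\cdot)g\in\mathcal H_r$, and $S(t)g\to g$ as $t\to0$ in the sector, uniformly for $g$ in compact sets.

Restart (5) and (7) at a time $t_*\ge0$. We claim that $\bar u(t_*+\cdot)$ and all $f^{(l)}(\bar u(t_*+\cdot))$ extend to elements of $\mathcal H_r$. Under (R) they are constant. Under (A), $f$ is holomorphic in a complex neighbourhood of the closure of the range of $\bar u$. For small $r$, equation (5) is then a contraction on a small ball in $\mathcal H_r$ about the constant map $\bar u(t_*)$, which proves the claim.

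The restarted equations (7) are now solved successively in $\mathcal H_r$ by Neumann series. The radius $r$ can be taken uniform for $t_*$ in bounded intervals, since $\bar u(t_*)$ then stays in a compact set. Hence the sectors $t_*+\Sigma_r$ cover $(0,\infty)$. ∎

Let $V_k[p]$, $k\ge1$, be defined by (7) with $\bar u$ replaced by $\theta$. With $c=f'(\theta)$ and $\gamma_l=f^{(l)}(\theta)/l!$, this means
$$\begin{aligned}V_1(t)&=\int_0^te^{c(t-s)}\!\int_{\partial\Omega}K(\cdot,y,t-s)p(y,s)\,d\sigma_y\,ds,\\ V_k(t)&=\int_0^te^{c(t-s)}S(t-s)\sum_{l=2}^k\gamma_l\sum_{k_1+\dots+k_l=k}(V_{k_1}\cdots V_{k_l})(s)\,ds.\end{aligned} \tag{8}$$

**Proposition 7.** Let $b$ be rich, and let two models satisfy (R) or (A). Suppose that $u_1(x,t)=u_2(x,t)$ at some $x\in\overline\Omega$ for all small $t\ge 0$. Then $\theta_1=\theta_2$, and
$$V_k^{(1)}[p](x,t)=V_k^{(2)}[p](x,t) \tag{9}$$
for all $k\ge1$, all $t\ge0$ and all admissible $p$.

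*Proof.* Fix $p\in\mathcal P$ and put $H_k(t)=(U_k^{(1)}[p]-U_k^{(2)}[p])(x,t)$. We show by induction on $k\ge0$ that $H_k\equiv0$.

Assume this for all smaller indices. Take $N>k$ large, and $\tau,\varepsilon$ as in (6). On $[0,\tau]$, the flux $b$ coincides with a flux that is within $\varepsilon^N$ of $\varepsilon p$ on all of $[0,T]$. Taylor's formula therefore gives
$$0=\varepsilon^kH_k(t)+O(\varepsilon^{k+1}),\qquad0\le t\le\tau,$$
with a constant independent of $N$. So $\sup_{[0,\tau]}|H_k|\le C\exp(-\tau^{-5})$ along a sequence $\tau\to0$.

The map $t\mapsto t^4$ sends $\Sigma_r\cap\{\operatorname{Im}t>0\}$ onto a half-disc. Seen from a fixed point $t$ of this half-sector, the interval $(0,\tau)$ therefore has harmonic measure at least $\kappa\tau^4$, with $\kappa>0$. The two-constants theorem gives
$$\log|H_k(t)|\le C-\kappa/\tau\longrightarrow-\infty.$$
By Lemma 6, $H_k=0$ on $[0,\infty)$. By density, the same holds for every admissible $p$.

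Letting $t\to\infty$ in $H_0=0$ gives $\theta_1=\theta_2$. Finally, delay $p$ by a time $t_*$, extending it by zero. The resulting functions $U_k(t_*+\cdot)$, $k\ge1$, solve (7) with flux $p$ and background $\bar u(t_*+\cdot)$. They converge to $V_k[p]$ as $t_*\to\infty$, which proves (9). ∎

For $k=1$, identity (9) says that $e^{c_1t}K_1(x,y,t)=e^{c_2t}K_2(x,y,t)$ for $y\in\Gamma$. Since $K_j\to1/|\Omega|$, we obtain
$$c_1=c_2=:c,\qquad K_1(x,y,t)=K_2(x,y,t)\quad(y\in\Gamma,\ t>0). \tag{10}$$

## 4. From one point to the whole patch

**Proposition 8.** In Proposition 7, suppose also that $d\ge2$ and that $f_1^{(k)}(\theta)\ne0$ for some $k\ge2$. Then $K_1=K_2$ on $\Gamma\times\Gamma\times(0,\infty)$.

*Proof.* Let $m\ge2$ be the least index for which $\mu_j:=f_j^{(m)}(\theta)/m!$ is nonzero for at least one $j$. For both models, $V_2=\dots=V_{m-1}=0$, and the source in the formula for $V_m$ is $\mu_jV_1^m$.

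**Step 1: Laplace transform.** For $\operatorname{Re}z>0$ and $\psi\in C_c^\infty(\Gamma)$, put
$$G_j(z)=\int_0^\infty e^{-zt}S_j(t)\,dt,\qquad P_j(z)\psi=\int_0^\infty\! e^{-zt}\!\int_{\partial\Omega}K_j(\cdot,y,t)\psi(y)\,d\sigma_y\,dt.$$
The function $v=P_j(z)\psi$ solves $\nabla\cdot(a_j\nabla v)=zv$ with $a_j\partial_\nu v=\psi$.

Split the integrals at $t=1$ and use the eigenfunction expansion for $t>1$. This shows that $G_j$ and $P_j\psi$ extend meromorphically to $\mathbb C$ in the uniform norms. Their poles are simple and lie in the spectrum of $L_j$. The residues at $z=-\lambda$ are $E^{(j)}_\lambda$ and $\int_{\partial\Omega}E_\lambda^{(j)}(\cdot,y)\psi(y)\,d\sigma_y$. In particular, as $\zeta\to0$,
$$\zeta G_j(\zeta)g\to\frac1{|\Omega|}\int_\Omega g,\qquad\zeta P_j(\zeta)\psi\to\frac1{|\Omega|}\int_{\partial\Omega}\psi. \tag{11}$$
The first limit is uniform for bounded $g$.

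By time invariance, (9) holds for fluxes that start at any negative time, with lower limits $-\infty$ in (8). By a cutoff and dominated convergence, it holds at $t=0$ for
$$p=\sum_{i=1}^m\alpha_ie^{(z_i+c)t}\psi_i,\qquad t\le0,$$
where $\alpha_i\in\mathbb R$, $z_i>2|c|$ and $\psi_i\in C_c^\infty(\Gamma)$. For this flux,
$$V_1^{(j)}=\sum_i\alpha_ie^{(z_i+c)t}P_j(z_i)\psi_i.$$
Put $\beta=(1-m)c$. Taking the coefficient of $\alpha_1\cdots\alpha_m$ in $V_m^{(j)}(x,0)$, we find that
$$\mu_j\Big(G_j(z_1+\dots+z_m-\beta)\prod_{i=1}^mP_j(z_i)\psi_i\Big)(x)\quad\text{is independent of }j. \tag{12}$$
Both expressions are holomorphic off a locally finite union of complex hyperplanes in $\mathbb C^m$. The complement of such a union is connected, so (12) holds throughout it.

**Step 2: the residue at the constant mode.** Choose $\psi_3,\dots,\psi_m$ with integral $|\Omega|$. For nonreal $z$ and $\zeta>0$, set
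$$z_1=z,\qquad z_2=\beta-z-(m-3)\zeta,\qquad z_3=\dots=z_m=\zeta.$$
Then $\sum_iz_i-\beta=\zeta$. Multiply (12) by $\zeta^{m-1}$ and let $\zeta\to0$. By (11),
$$\mu_j\int_\Omega(P_j(z)\psi_1)\,(P_j(\beta-z)\psi_2)\,dx\quad\text{is independent of }j. \tag{13}$$

Let $\Lambda_j(z)=\int_{\partial\Omega}\psi_2\,P_j(z)\psi_1\,d\sigma$. This is symmetric in $\psi_1,\psi_2$, and Green's formula gives
$$(z-z')\int_\Omega(P_j(z)\psi_1)(P_j(z')\psi_2)\,dx=\Lambda_j(z')-\Lambda_j(z).$$
By (13), the meromorphic function $M=\mu_1\Lambda_1-\mu_2\Lambda_2$ satisfies
$$M(z)=M(\beta-z).$$

**Step 3: comparing poles.** The poles of $M(\beta-z)$ lie in $[\beta,\infty)$. So $M$ has zero residue at every $-\lambda<\beta$. Since $\psi_1,\psi_2$ are arbitrary,
$$\mu_1E_\lambda^{(1)}=\mu_2E_\lambda^{(2)}\quad\text{on }\Gamma\times\Gamma$$
for all but finitely many $\lambda$.

For $y,y'\in\Gamma$, the function $t\mapsto(\mu_1K_1-\mu_2K_2)(y,y',t)$ is therefore a finite sum of exponentials. If $y\ne y'$, it vanishes to infinite order at $t=0$ by (2), so it vanishes identically. Such pairs are dense in $\Gamma\times\Gamma$ because $d\ge2$. Hence $\mu_1K_1=\mu_2K_2$ on $\Gamma\times\Gamma\times(0,\infty)$. Letting $t\to\infty$ gives $\mu_1=\mu_2$, and this common value is nonzero. ∎

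## 5. The heat kernel on the patch determines the conductivity

This step is an instance of the boundary control method of Belishev and Kurylev [2, 12]. We include a proof for our operator and boundary condition.

Let $d_j$ be the distance on $\overline\Omega$ for the metric $a_j^{-1}|dx|^2$. We use the following standard combination of finite propagation speed and Tataru's unique continuation theorem [23; 12, Chapter 3].

> **(T)** Let $\omega$ be a nonempty open subset of $\Omega$ or of $\partial\Omega$. Let $\tau>0$ and $\phi\in L^2(\Omega)$. The wave $\cos(t\sqrt{-L_j})\phi$ vanishes on $\omega\times(-\tau,\tau)$ if and only if $\phi=0$ almost everywhere on $\{d_j(\cdot,\omega)<\tau\}$.

Vanishing is understood after averaging against test functions of $t$. These averages lie in the domain of every power of $L_j$, so they are smooth on $\overline\Omega$.

**Proposition 9.** If $K_1=K_2$ on $\Gamma\times\Gamma\times(0,\infty)$, then $a_1=a_2$.

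*Proof.* **Step 1: a unitary intertwiner.** The functions $K_j(\cdot,y,t)$, with $y\in\Gamma$ and $t>0$, span a dense subspace of $L^2(\Omega)$. Indeed, if $\phi$ is orthogonal to them, each $E_\lambda^{(j)}\phi$ has zero Cauchy data on $\Gamma$, and so vanishes by elliptic unique continuation.

Their inner products are $K_j(y,y',t+t')$, which do not depend on $j$. So there is a unitary operator $J$ with
$$JK_1(\cdot,y,t)=K_2(\cdot,y,t).$$
It satisfies $JS_1(t)=S_2(t)J$, hence $JL_1=L_2J$. Letting $t\to\infty$ shows that $J1=1$. Also $S_2(t)J\phi=S_1(t)\phi$ on $\Gamma$. Letting $t\to0$ gives $J\phi=\phi$ on $\Gamma$ whenever $\phi$ lies in the domain of every power of $L_1$.

Let $O$ be the largest open subset of $\Omega$, possibly empty, such that $J$ is the identity on $L^2(O)$. By unitarity, $J\phi=\phi$ on $O$ for every $\phi\in L^2(\Omega)$. We will show that $O=\Omega$.

**Step 2: distance functions.** Let $\omega$ be a nonempty open subset of $\Gamma$ or of $O$. The $L_1$-wave with datum $\phi$ and the $L_2$-wave with datum $J\phi$ agree on $\omega$. By (T), $J$ maps $L^2(\{d_1(\cdot,\omega)\ge\tau\})$ onto $L^2(\{d_2(\cdot,\omega)\ge\tau\})$ for every $\tau$.

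Thus $J$ intertwines the operators of multiplication by $d_1(\cdot,\omega)$ and $d_2(\cdot,\omega)$. Shrinking $\omega$ and taking uniform limits, the same holds for $d_j(\cdot,y)$ with $y\in\Gamma\cup\overline O$.

For a compact set $Y\subset\Gamma\cup\overline O$, define $\rho_j:\overline\Omega\to C(Y)$ by $\rho_j(x)=d_j(x,\cdot)$. Since $J1=1$,
$$J(\Psi\circ\rho_1)=\Psi\circ\rho_2 \tag{14}$$
whenever $\Psi$ is a polynomial in point evaluations. By the monotone class theorem, (14) holds for all bounded Borel functions $\Psi$ on $C(Y)$.

**Step 3: normal coordinates.** Consider either of two situations:

* $Y$ is a compact neighbourhood in $\Gamma$ of a point $q\in\Gamma$;
* $Y\subset\Omega$ is a closed ball whose interior lies in $O$, and $q\in\partial Y$.

Let $\Pi$ be a small connected neighbourhood of $q$ in $\Gamma$ or in $\partial Y$, respectively. For $y\in\Pi$, let $\exp_j(y,s)$ be the unit-speed normal geodesic that leaves $y$ into $\Omega\setminus Y$.

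For small $s_0$, the map $\exp_j$ is a diffeomorphism of $Q=\Pi\times(0,s_0)$ onto a one-sided neighbourhood of $q$. Moreover, for $(y,s)\in Q$, we have $x=\exp_j(y,s)$ exactly when $\rho_j(x)$ has unique minimum point $y$ and minimum value $s$. This description does not involve $j$. So (14) gives
$$J\phi=\phi\circ\Phi^{-1}\quad\text{for }\phi\in C_c^\infty(\exp_1Q),\qquad\Phi=\exp_2\circ\exp_1^{-1}.$$

Unitarity gives $|\det D\Phi|=1$. Comparing principal symbols in $JL_1=L_2J$ gives $a_1\,D\Phi\,D\Phi^{\mathsf T}=(a_2\circ\Phi)I$. Hence $D\Phi$ is orthogonal, and $\Phi$ is a rigid motion. It fixes $\Pi$ pointwise and preserves the chosen side, so it is the identity. Therefore $\exp_1Q\subset O$.

The first situation shows that $O$ is nonempty. Since spheres have measure zero, the second shows that every open ball in $O$ whose closure lies in $\Omega$ can be enlarged within $O$. As $\Omega$ is connected, $O=\Omega$. Hence $J=I$ and $L_1=L_2$. ∎

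## 6. Proof of Theorem 3

Fix $N\in\mathbb N$ and a rational $t_0\in(0,T)$. Consider pairs of models with a common conductivity $a$ that satisfy
$$a\ge1/N,\qquad\|a\|_{C^5},\ \|f_j\|_{C^5(\mathbb R)},\ \|u_{0,j}\|_\infty\le N. \tag{15}$$
Let $\mathcal O(N,t_0)$ be the interior of the set of fluxes $b$ with the following property: every such pair with the same record $h$ for $b$ satisfies
$$|(f_1'-f_2')(h(t_0))|\le1/N.$$

**Claim.** $\mathcal O(N,t_0)$ is dense in $\mathcal B$.

Fix $b_0\in C_c^\infty(\Gamma\times(0,T])$ and $\varepsilon>0$. Fix $\psi\in C_c^\infty(\Gamma)$ with $0\le\psi\le1$ and $\psi=1$ near $x_0$. For small $\delta>0$, put $t_1=t_0+\delta$ and
$$q_\delta(x,t)=\psi(x)\min\{1,(t-t_0)_+/\delta\}.$$
It suffices to show that, for small $\delta$, every $b$ with $\|b-b_0-\varepsilon q_\delta\|_\infty<\delta^2$ has the stated property. Constants below may depend on $N,t_0,b_0,\varepsilon,\psi$. They do not depend on $\delta$, on $b$, or on the pair.

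Let $u_j$ and $y_j$ be the solutions with fluxes $b$ and $b_0$, and suppose $u_1,u_2$ have the same record $h$. Parabolic $L^p$ and Schauder estimates [17, Chapter IV] give
$$\|y_j\|_{C^2(\overline\Omega\times[t_0/2,T])}\le C. \tag{16}$$

Put $z_j=u_j-y_j$ and $v=Bq_\delta\ge0$. Then $v=0$ for $t\le t_0$, and $v=O(\delta^{1/2})$ for $t\le t_1$ by (4). Equation (5) and Gronwall's inequality give, uniformly in $x$,
$$z_j=O(\delta^2)\ \text{ on }[0,t_0],\qquad z_j=\varepsilon v+O(\delta^{3/2})\ \text{ on }[t_0,t_1]. \tag{17}$$

Since the records agree,
$$\eta(t):=(z_1-z_2)(x_0,t)=(y_2-y_1)(x_0,t).$$
By (17), $\eta(t_0)$ and $\eta(t_0-\delta)$ are $O(\delta^2)$. By (16), so is the second difference $\eta(t_1)-2\eta(t_0)+\eta(t_0-\delta)$. Therefore
$$\eta(t_1)=O(\delta^2). \tag{18}$$

We now compute $\eta(t_1)$ from (5). By (17),
$$f_j(u_j)-f_j(y_j)=\varepsilon f_j'(y_j)v+O(\delta)\quad\text{on }[t_0,t_1],$$
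and the left side is $O(\delta^2)$ on $[0,t_0]$. With $F=f_1'(y_1)-f_2'(y_2)$, we obtain
$$\eta(t_1)=\varepsilon\int_{t_0}^{t_1}\big[S(t_1-s)(Fv)(s)\big](x_0)\,ds+O(\delta^2).$$
The function $F$ is uniformly Lipschitz by (16). By (4), replacing it with $F(x_0,t_0)$ costs $O(\delta\cdot\delta^{1/2}\cdot\delta^{1/2})$. Hence
$$\eta(t_1)=\varepsilon F(x_0,t_0)\,I+O(\delta^2),\qquad I=\int_{t_0}^{t_1}[S(t_1-s)v(s)](x_0)\,ds.$$
The semigroup law and (3) give
$$I=\int_{t_0}^{t_1}(t_1-s)\int_{\partial\Omega}K(x_0,y,t_1-s)q_\delta(y,s)\,d\sigma_y\,ds\ \ge\ C^{-1}\delta^{3/2}.$$

Together with (18), this yields $F(x_0,t_0)=O(\delta^{1/2})$. Since $y_j(x_0,t_0)=h(t_0)+O(\delta^2)$, we conclude that
$$|(f_1'-f_2')(h(t_0))|\le C\delta^{1/2}.$$
This is at most $1/N$ for small $\delta$, which proves the claim.

Define the residual set
$$\mathcal G=\mathcal G_1\cap\bigcap_{N,t_0}\mathcal O(N,t_0).$$
Take $b\in\mathcal G$ and two models as in Theorem 3. Their solutions are bounded, so we may cut off $f_j$ away from the range of $u_j$. Then (15) holds for all large $N$. Hence $(f_1'-f_2')(h(t_0))=0$ for all rational $t_0\in(0,T)$, and by continuity for all $t_0\in[0,T]$. ∎

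## 7. Proofs of Theorems 1 and 2

In both theorems, $K_1=K_2$ on $\Gamma\times\Gamma\times(0,\infty)$. If $d=1$, or in case (b) of Theorem 1, this is (10) applied at each $x\in\Gamma$. In the remaining cases it is Proposition 8; note that a non-affine analytic function has a nonzero derivative of order at least two at $\theta$. Proposition 9 now gives $a_1=a_2$.

In Theorem 1, Theorem 3 then gives $f_1'=f_2'$ on the interval $h([0,T])$. This interval contains $h(0)=0$, where both functions vanish. So $f_1=f_2$ on it.

In Theorem 2, we know that $f_1(\theta)=f_2(\theta)=0$ and $f_1'(\theta)=f_2'(\theta)$. Suppose the derivatives of order less than $k$ agree at $\theta$, where $k\ge2$. By (8), the functions $V_1,\dots,V_{k-1}$ are the same for both models. So (9) gives
$$\big(f_1^{(k)}(\theta)-f_2^{(k)}(\theta)\big)\int_0^te^{c(t-s)}\big[S(t-s)V_1(s)^k\big](x_0)\,ds=0.$$
For $p\ge0$, $p\not\equiv0$ and large $t$, the integral is positive. By induction the Taylor series at $\theta$ agree, so $f_1=f_2$. ∎

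## 8. Proof of Theorem 4

We place rapidly oscillating sources on nested spherical layers. Each layer leaks so little heat that the next layer can absorb the leak. Absorbing errors into a smooth weight in this way is in the spirit of Boman's example for the weighted Radon transform [3].

**The function $A$.** Centre $D$ at the origin, and let $r_\infty>0$ be smaller than its radius. Choose $\vartheta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Choose a smooth periodic function $\varpi$ with mean zero that equals $1$ on $[0,1]$. For $n\ge n_0$, with $n_0$ large, put
$$r_n=r_\infty-\frac1n,\qquad\varepsilon_n=2^{-n^2},\qquad A_n(x)=\varepsilon_n\,\vartheta\big(n^3(|x|-r_n)\big)\,\varpi\big(2^n(|x|-r_n)\big).$$

The function $A_n$ is supported in the layer $I_n=\{\,\big||x|-r_n\big|\le2n^{-3}\}$. These layers are disjoint, and $\operatorname{dist}(I_n,I_{n+1})\ge1/(2n^2)$. Since $\|A_n\|_{C^m}\le C_m\varepsilon_n2^{nm}$, the sum
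$$A=\sum_{n\ge n_0}A_n$$
belongs to $C_c^\infty(D)$. Moreover,
$$A=\varepsilon_n\quad\text{on the shell }Z_n=\{0\le|x|-r_n\le2^{-n}\}\subset I_n. \tag{19}$$

**The leak.** Put $g_n=A_n$ for part (i), and $g_n=-\nabla\cdot(A_n\nabla U)$ for part (ii). Let $W_n$ be the bounded solution of
$$(\partial_t-\Delta)W_n=g_n\ \text{ in }\mathbb R^d\times(0,T),\qquad W_n(\cdot,0)=0.$$
The maximum principle bounds its spatial derivatives, and the equation then bounds its time derivatives. This gives
$$\|W_n\|_{C^m}\le C_m\varepsilon_n2^{n(2m+1)}. \tag{20}$$
On the next shell we have a much better bound: for all $m$ and $M$,
$$\|W_n\|_{C^m(Z_{n+1}\times[0,T])}\le C_{m,M}\,\varepsilon_n2^{-nM}. \tag{21}$$

To prove (21), let $K_0$ be the Euclidean heat kernel. For $x\notin I_n$,
$$W_n(x,t)=\int A_n(y)\,\Theta(x,t,y)\,dy,$$
where, in the two cases respectively,
$$\Theta=\int_0^tK_0(x-y,t-s)\,ds,\qquad\Theta=\int_0^t\nabla_y[K_0(x-y,t-s)]\cdot\nabla U(y,s)\,ds.$$
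For $x\ne y$, the kernel $K_0(x-y,\cdot)$ is flat at time zero. So $\Theta$ is smooth there, and each of its derivatives is bounded on $D\times[0,T]\times D$ by a constant times a power of $|x-y|^{-1}$. For $x\in Z_{n+1}$ and $y\in I_n$, this is at most a constant times a power of $n$.

Since $\varpi$ has mean zero, it has periodic antiderivatives of every order. Use polar coordinates and integrate by parts $M+1$ times in $|y|$. This gains a factor $2^{-n(M+1)}$ and loses only a power of $n$, which proves (21).

**Cutting off.** Choose a smooth $\chi$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Put $\chi_n(x)=\chi(2^{n+1}(|x|-r_{n+1}))$. Then $\chi_n=1$ on $I_n$, and
$$(\partial_t-\Delta)(\chi_nW_n)=g_n+e_n,\qquad e_n=-2\nabla\chi_n\cdot\nabla W_n-W_n\Delta\chi_n.$$
The error $e_n$ is supported in $Z_{n+1}$ and vanishes at $t=0$. Since $\varepsilon_n/\varepsilon_{n+1}=2^{2n+1}$, estimate (21) gives
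$$\|e_n/\varepsilon_{n+1}\|_{C^m}\le C_m2^{-n}. \tag{22}$$

By (20) and (22), all the series below converge in $C^\infty$, and their sums tend to zero in $C^\infty$ as $n_0\to\infty$. Their terms vanish at $t=0$ and for $|x|\ge r_\infty$.

**Part (i).** Set
$$w=\sum_{n\ge n_0}\chi_nW_n,\qquad R=1+\sum_{n\ge n_0}\frac{e_n}{\varepsilon_{n+1}}.$$
By (19), $RA=A+\sum_ne_n=(\partial_t-\Delta)w$.

**Part (ii).** Let $\xi_n(x,t)=\int_0^te_n(x,s)\,ds$, which is supported in $Z_{n+1}$. Set
$$\tilde u=U-\sum_{n\ge n_0}\frac{\xi_n}{\varepsilon_{n+1}},\qquad w=\sum_{n\ge n_0}(\chi_nW_n-\xi_n),\qquad u=\tilde u+w.$$
By (19), $A\nabla\xi_n=\varepsilon_{n+1}\nabla\xi_n$. Therefore
$$(\partial_t-\Delta)w=-\nabla\cdot(A\nabla U)+\sum_n\Delta\xi_n=-\nabla\cdot(A\nabla\tilde u).$$
This is the required identity. The function $A$ does not depend on $U$, and the smallness assertions follow by taking $n_0$ large. ∎

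Part (i) also gives nonuniqueness for a potential. The functions $u=R+w$ and $\tilde u=R$ equal $1$ at $t=0$ and outside $D$, and they satisfy $u_t-\Delta u=\tilde u_t-\Delta\tilde u+A\tilde u$.
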